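\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\del{\partial}
\newcommand\RR{\mathbb{R}}
\newcommand\vep{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\Fb{\mathbf{F}}
\newcommand\Gb{\mathbf{G}}
\newcommand\Yt{\widetilde{Y}}
\newcommand\Psit{\widetilde{\Psi}}
\newcommand\Dcal{\mathcal{D}}
\newcommand\Hcal{\mathcal{H}}
\newcommand\Kcal{\mathcal{K}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Qcal{\mathcal{Q}}
\newcommand\ef{\mathfrak{e}}
\newcommand\mf{\mathfrak{m}}
\newcommand\ub{\bar{u}}
\newcommand\Alin{A_{\mathrm{lin}}}
\DeclareMathOperator{\re}{Re}

\title[Wave-Klein-Gordon systems in one space dimension]{Null condition and long time dynamics of wave-Klein-Gordon systems in one space dimension}
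\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This article studies the long time behavior of small solutions to the Lorentz invariant semilinear systems
\begin{equation}\label{eq main}
\left\{
\aligned
&\Box u=F(u,v,Q),\\
&\Box v+v=G(u,v,Q),
\endaligned
\right.
\qquad Q:=\del_+\phi\otimes\del_-\phi,\quad \phi=(u,v),
\end{equation}
in $\RR^{1+1}$, with smooth initial data
\begin{equation}\label{eq data}
(u,\del_tu,v,\del_tv)|_{t=0}=(u_0,u_1,v_0,v_1).
\end{equation}
Here $u$ takes values in $\RR^n$, $v$ is real, $\del_\pm=\del_t\pm\del_x$ and $\Box=\del_+\del_-$. The functions $F,G$ are smooth near the origin and are $O(v^2+|Q|)$. The entries of $Q$ span all the null forms
$Q_0(f,g)=f_tg_t-f_xg_x$ and $Q_{01}(f,g)=f_tg_x-f_xg_t$ in the components of $\phi$.

In three space dimensions, global existence is known for large classes of coupled systems \cite{Ge,Ka,LM,IP}. For two dimensions see, for instance, \cite{Do,IS}. On the line, each of the two equations is well understood by itself. Luli, Yang and Yu \cite{LYY} proved global existence for semilinear wave systems with null forms. Delort \cite{De} proved global existence and modified scattering for Klein-Gordon equations under a null condition; see also \cite{LS}. For coupled systems on the line, the small data results on global existence with pointwise decay that we know of concern two particular models. Ma \cite{Ma} treated
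$$
\Box u=v^3,\qquad \Box v+v=Q_0(u,u),
$$
by joining hyperbolae to flat slices, and Zhao \cite{Zh} recently treated
$$
\Box u=Q_{01}(u,v),\qquad \Box v+v=Q_{01}(u,v),
$$
for compactly supported data. Each proof uses a change of unknown specific to its model. The question raised by these results is which nonlinearities are stable.

Two phenomena govern the answer. To describe them, write $t=s\cosh y$, $x=s\sinh y$ inside the light cone. First, $v$ has size $s^{-1/2}$ while $\Box u$ has natural size $s^{-2}$. Hence the terms of order \emph{four} in $v$ are critical for the wave equation, including those generated by iterating terms of lower order. They make $u$ drift on the time scale $\log t\sim\vep^{-4}$, and the drift may amplify $v$ in turn. Second, an oscillation of $v$ with frequency $1$ is in parametric resonance with pairs of waves of frequency $1/2$. A term such as $Q_0(u,v)$ in the wave equation therefore cannot be removed by a bounded normal form, and the direct energy estimate only gives growth like $\exp(C\vep s^{1/2})$.

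Our main analytic tool is an energy estimate which crosses this resonance with a polynomial loss, independent of the number of derivatives. It uses a ghost weight in the spirit of Alinhac \cite{Al}, placed in frequency space like the time-dependent multipliers of Bedrossian and Masmoudi \cite{BM}. The other ingredients are classical: hyperbolic coordinates \cite{Kl,De,LS}, normal forms \cite{Sh}, the reduction to an asymptotic system \cite{Ho,LR}, weights along null directions \cite{LYY}, and the separate treatment of the interior and the exterior of the cone \cite{Ma}.

The article has two parts. Part 1 (Sections \ref{sec setting} to \ref{sec energy}) contains the normal form and the energy estimate. Part 2 (Sections \ref{sec ext} to \ref{sec drift}) proves the results below.

To state them, give weight $1$ to $v,\del_\pm v$ and weight $2$ to $\del_\pm u$, and put $W=Q_0(v,v)$. Taylor's formula gives
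\begin{equation}\label{eq taylor}
\aligned
F={}&f_1v^2+f_2W+b_1v^3+b_2vW+\beta_+\del_+u\,\del_-v+\beta_-\del_-u\,\del_+v\\
&+d_1v^4+d_2v^2W+d_3W^2+v(\beta'_+\del_+u\,\del_-v+\beta'_-\del_-u\,\del_+v)+\Gamma(\del_+u,\del_-u)+O_5,\\
G={}&g_1v^2+g_2W+g_3v^3+g_4vW+c_+\cdot\del_+u\,\del_-v+c_-\cdot\del_-u\,\del_+v+O_4.
\endaligned
\end{equation}
The coefficients are functions of $u$, and $O_k$ collects the terms of weight at least $k$. We set
$$
\alpha:=f_1+f_2 .
$$
If $\alpha\equiv0$, the substitution $u\mapsto u-\frac12f_2(u)v^2$ yields a system of the same form with $f_1=f_2=0$, because $\frac12\Box v^2=W-v^2+vG$. For this \emph{reduced} system we define
\begin{equation}\label{eq mu}
\aligned
8\mu&:=3d_1+d_2+3d_3+(5g_1+7g_2)b_1+(g_1+3g_2)b_2-(\beta_++\beta_-)(3b_1+b_2),\\
-8\kappa&:=3g_3+g_4+\tfrac13\big(10g_1^2+10g_1g_2+4g_2^2\big).
\endaligned
\end{equation}
The \emph{null condition} is $\alpha\equiv\mu\equiv0$. The data are measured by
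\begin{equation}\label{eq small}
\|u_0\|_{L^\infty}+\sum_{j\le N_0}\big\|\la x\ra^{N_0}\del_x^j(\del_xu_0,u_1,v_0,v_1)\big\|_{L^2}\le\vep .
\end{equation}

\begin{theorem}\label{thm null}
Suppose that $\alpha=\mu=0$ near $u=0$. There is an integer $N_0$ such that, for $\vep$ small, the data \eqref{eq small} generate a global smooth solution of \eqref{eq main}, and
$$
|u|+(1+t)^{1/2}|v|\le C\vep .
$$
The limit $u_\infty=\lim_{t\to\infty}u(t,0)$ exists. There are bounded functions $R_\pm$ and a function $A_\infty$ with $|A_\infty(y)|\le C\vep e^{-|y|/2}$ such that, uniformly for $s\ge1$ and $y\in\RR$,
\begin{align*}
u&=R_+(t+x)+R_-(t-x)+O(\vep s^{-1/5}),\\
v&=s^{-1/2}\re\Big(A_\infty(y)\,e^{i(s+\kappa(u_\infty)|A_\infty(y)|^2\log s)}\Big)+O(\vep s^{-3/5}).
\end{align*}
\end{theorem}

The models of \cite{Ma} and \cite{Zh} satisfy the null condition. So does the Goldstone model, or $O(n+1)$ linear sigma model,
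$$
\Box\Phi+\tfrac12(|\Phi|^2-1)\Phi=0,\qquad \Phi\in\RR^{n+1}.
$$
Indeed, write $|\Phi|=1+v$ and let $u$ be local coordinates of $\Phi/|\Phi|$ on the sphere, with metric $\gamma_{ij}$ and Christoffel symbols $\gamma^k_{ij}$. Then
$$
\Box u^k=-\gamma^k_{ij}Q_0(u^i,u^j)-\frac{2Q_0(u^k,v)}{1+v},\qquad
\Box v+v=-\tfrac32v^2-\tfrac12v^3+(1+v)\gamma_{ij}Q_0(u^i,u^j),
$$
so $\alpha=\mu=0$ and $\kappa=-3/4$. Theorem \ref{thm null} thus gives the asymptotic stability of the family of vacua of this model.

We next describe what happens without the null condition. Put
\begin{equation}\label{eq X}
w=s^{1/2}v,\quad p_\pm=s\del_su\pm\del_yu,\quad z_\pm=\del_sw\pm s^{-1}\del_yw,\qquad X=(p_+,p_-,w,z_+,z_-).
\end{equation}
Boundedness of $X$ expresses the linear decay rates. We call the zero solution \emph{dispersively stable} if there are $N_0$ and $C$ such that, for $\vep$ small, all data \eqref{eq small} generate global solutions with
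\begin{equation}\label{eq stable}
|X|+s^{-1/10}\big(|\del_yX|+|\del_y^2X|\big)\le C\vep,\qquad s\ge1 .
\end{equation}
This holds in Theorem \ref{thm null}. For precise asymptotics we use the data
\begin{equation}\label{eq family}
\vep\,(u_0,u_1,v_0,v_1),\qquad\text{with fixed Schwartz functions and }(v_0,v_1)\neq0 .
\end{equation}
With $\hat f(k)=\int e^{-ikx}f\,dx$, we attach to them the positive number
$$
\mf:=\frac1{(2\pi)^2}\int_\RR\big|\la k\ra\hat v_0(k)-i\hat v_1(k)\big|^4\frac{dk}{\la k\ra}.
$$

\begin{theorem}\label{thm drift}
Let $F,G$ be defined for all $u\in\RR^n$ and small $(v,Q)$, with bounded derivatives of all orders. Suppose that $\alpha\equiv0$ and that $c_+=c_-=c/2$ for a constant vector $c$.
\begin{itemize}
\item[(i)] If $c=0$, the zero solution is dispersively stable, whatever $\mu$ is.
\item[(ii)] Let $\mathsf U$ be the maximal solution, defined on $[0,T_*)$, of
$$
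\mathsf U'=\tfrac12\mf\,e^{2c\cdot\mathsf U}\mu(\mathsf U),\qquad \mathsf U(0)=0 ,
$$
and let $T<T_*$. For $\vep$ small, the solution with data \eqref{eq family} exists up to $t=\exp(T\vep^{-4})$. As $\vep\to0$, $u(\exp(T'\vep^{-4}),0)\to\mathsf U(T')$ uniformly for $T'\in[0,T]$.
\end{itemize}
\end{theorem}

For example, for two fields with potential $\frac12v^2+\frac14\lambda(u)v^4$ one has $c=0$ and $\mu=-\frac3{32}\nabla\lambda$. Arbitrarily weak radiation then moves the vacuum a finite distance along the gradient flow of $\lambda$.

For one wave equation with coefficients independent of $u$, we obtain a necessary and sufficient condition. The hypothesis $c_+=c_-$ below holds for every system that is invariant under $x\mapsto-x$.

\begin{theorem}\label{thm sharp}
Let $n=1$, let $F,G$ be independent of $u$, and let $c_+=c_-=c/2$. The zero solution is dispersively stable if and only if
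$$
\alpha=0\quad\text{and}\quad c\mu\le0 .
$$
If $\alpha=0$, the solution with data \eqref{eq family} and small $\vep$ behaves as follows.
\begin{itemize}
\item[(i)] If $c=0$ and $\mu\ne0$, then $u(t,0)\asymp\mu\log t$ as $t\to\infty$.
\item[(ii)] If $c\mu<0$, then $u(t,0)=-\frac1{2c}\log\log t+O(1)$ and $\sup_y(|w|+|\del_sw|)\asymp(\log s)^{-1/4}$ for large times.
\item[(iii)] Let $c\mu>0$ and fix a small $\delta_1>0$. Let $S_\vep$ be the supremum of those $S$ for which the solution exists and satisfies $|X|\le\delta_1$ on $1\le s\le S$. Then
$$
\lim_{\vep\to0}\vep^4\log S_\vep=\frac1{c\mu\,\mf}.
$$
\end{itemize}
The constants in {\rm(i)} and {\rm(ii)} depend on the solution.
\end{theorem}

For instance, the system $\Box u=v^3$, $\Box v+v=v^2+cQ_0(u,v)$ has $\mu=5/8$ and is stable exactly when $c\le0$. The instability in (iii) can be a true singularity.

\begin{theorem}\label{thm blow}
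Consider
\begin{equation}\label{eq example}
\Box u=Q_0(u,u)+v^4,\qquad \Box v+v=\tfrac12Q_0(u,v)+\tfrac3{16}vQ_0(u,u)+\tfrac14v^5,
\end{equation}
with data \eqref{eq family} and $u_0=u_1=0$. For small $\vep$ the lifespan $t_\vep$ is finite, and $\vep^4\log t_\vep\to16/(3\mf)$ as $\vep\to0$.
\end{theorem}

We make no attempt to minimize $N_0$; for their particular models, \cite{Ma,Zh} need less regularity. When $\alpha\ne0$ or $c\mu>0$, Theorem \ref{thm sharp} asserts the failure of \eqref{eq stable}, not the formation of singularities for every such system.

\part{The framework in hyperbolic coordinates}

\section{The rescaled system}\label{sec setting}

\subsection{Basic notation}
Except in Subsection \ref{subsec alpha}, we assume that the system is reduced and that all derivatives of $F,G$ are bounded for $u\in\RR^n$ and small $(v,Q)$. The reduction changes $u$ by $O(v^2)$ and $X$ by a smooth term of size $O(|X|^2)$, so it does not affect the theorems. In Theorem \ref{thm null} the bounds on $F,G$ are no restriction either. We may compose $F,G$ with a smooth map of $\RR^n$ into a small ball that is the identity near $0$. The null condition then holds for all $u$, and the solution will satisfy $|u|\lesssim\vep$.

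We write $h=s^{-1/2}$ and $\|\cdot\|_j=\|\cdot\|_{H^j(\RR_y)}$. The initial hyperbola is $s=s_0\ge1$, and $\tau=\log(s/s_0)$. In Part 1 and in Proposition \ref{prop int}, implicit constants are independent of $s_0$ and of the small parameter $\delta_0$.

Let $f(s,u,X)$ be smooth, with all derivatives in $(u,X)$ bounded uniformly in $s$, and let $\|X\|_{L^\infty}$ be small. Since $\del_yu=\frac12(p_+-p_-)$, the Gagliardo--Nirenberg inequalities give the Moser estimates
\begin{equation}\label{eq moser}
\|f\,\del_y^iX\|_j\lesssim\|X\|_{i+j},\qquad
\|f\|_j\lesssim\|X\|_{L^\infty}^{k-1}\|X\|_j\quad\text{if }f=O(|X|^k),\ k=1,2 .
\end{equation}

\subsection{The equations}
We have
$$
\del_\pm=e^{\mp y}(\del_s\pm s^{-1}\del_y),\qquad \Box=\del_s^2+s^{-1}\del_s-s^{-2}\del_y^2 .
$$
The factors $e^{\mp y}$ cancel in $Q$. Thus $\del_\pm u$ may be replaced there by $h^2p_\pm$, and $\del_\pm v$ by $h(z_\pm-h^2w/2)$. The system becomes
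\begin{equation}\label{eq resc}
\aligned
&\del_su=\frac{p_++p_-}{2s},\qquad(\del_s\mp s^{-1}\del_y)p_\pm=\Fb:=hF_3+h^2F_4+h^3F_5,\\
&w_{ss}-s^{-2}w_{yy}+w+\frac{w}{4s^2}=\Gb:=hG_2+h^2G_3+h^3G_4 .
\endaligned
\end{equation}
Here $F_3,F_4,G_2,G_3$ are the parts of \eqref{eq taylor} of the indicated weight, with $(v,\del_\pm v,\del_\pm u)$ replaced by $(w,z_\pm,p_\pm)$. In particular
\begin{equation}\label{eq F3}
\aligned
F_3&=b_1w^3+b_2wz_+z_-+\beta_+p_+z_-+\beta_-p_-z_+,\qquad G_2=g_1w^2+g_2z_+z_-,\\
G_3&=g_3w^3+g_4wz_+z_-+c_+\cdot p_+z_-+c_-\cdot p_-z_+ .
\endaligned
\end{equation}
The remainders $F_5,G_4$ are smooth in $(h,u,X)$ for $h\in[0,1]$ and are $O(|X|^2)$. Moreover
\begin{equation}\label{eq G4}
|G_4|\lesssim|w|+|z_+|+|z_-|+|p_+||p_-| .
\end{equation}
The system \eqref{eq resc} is semilinear, with propagation speed $1$ in the variables $(\tau,y)$. By the standard local theory, a solution keeps its Sobolev regularity and can be continued as long as $|X|$ stays small.

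\section{Normal form}\label{sec nf}

Define the complex amplitude $a$ and the vector $Y$ by
$$
a=(w-iw_s)e^{-is},\qquad Y=(p_+,p_-,a).
$$
Then $w=\re(ae^{is})$, $w_s=\re(iae^{is})$ and $\del_sa=-ie^{-is}(w_{ss}+w)$. We call \emph{error term} any expression $\sum_{j\le2}f_{(j)}(s,u,X)\del_y^jX$ with coefficients as in \eqref{eq moser}.

\begin{lemma}\label{lem nf}
Let $|X|$ be small. There is a change of unknown
$$
\Yt=(q_+,q_-,A)=Y-hB_1(s,u,Y)-h^2B_2(s,u,Y),
$$
with $B_i=O(|Y|^2)$ periodic in $s$, and with $|a-A|\lesssim h|a||Y|$, such that
\begin{equation}\label{eq asym}
\aligned
(\del_\tau\mp\del_y)q_\pm&=\Gamma(u)(q_+,q_-)+\mu(u)|A|^4+hE_\pm,\\
\del_\tau A&=\tfrac12\big(c_+(u)\cdot q_++c_-(u)\cdot q_-\big)A+i\kappa(u)|A|^2A+hE_0 .
\endaligned
\end{equation}
Here $E_\pm,E_0$ are error terms, and
\begin{equation}\label{eq E0}
|E_0|\lesssim|a|+|p_+||p_-|+h\sum_{j\le2}|\del_y^jX| .
\end{equation}
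\end{lemma}

\begin{proof}
A superscript $0$ indicates that $z_\pm=w_s\pm h^2w_y$ has been replaced by $w_s$. With $J=\mathrm{diag}(1,-1,0)$, \eqref{eq resc} reads
\begin{equation}\label{eq Y}
\del_sY=s^{-1}J\del_yY+hH_1+h^2H_2+h^3E,
\end{equation}
where $E$ is an error term and
$$
H_1=(F_3^0,F_3^0,-ie^{-is}G_2^0),\qquad H_2=(F_4^0,F_4^0,-ie^{-is}G_3^0).
$$
For fixed $(u,Y)$ these are trigonometric polynomials in $s$; let $\la\cdot\ra$ denote their mean. By \eqref{eq F3}, $H_1$ contains only odd harmonics. So we can define $B_1,B_2$ with zero mean by
$$
\frac{\del B_1}{\del s}=H_1,\qquad \frac{\del B_2}{\del s}=H_2-d_YB_1\,H_1-\Ncal,\qquad \Ncal:=\la H_2-d_YB_1\,H_1\ra .
$$
Since $\del_su=O(h^2|X|)$, differentiating $\Yt$ gives
$$
\del_s\Yt=s^{-1}J\del_yY+h^2\Ncal(u,Y)+h^3E
$$
with a new error term $E$. Replacing $Y$ by $\Yt$ in the first two terms on the right only changes $E$. The mean $\Ncal$ is computed in Appendix \ref{sec app}, and we obtain \eqref{eq asym}.

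The last components of $H_1,H_2$, and hence those of $B_1,B_2,\Ncal$, are $O(|a||Y|)$. The last component of $B_1$ does not depend on $p_\pm$. Derivatives in $y$ enter the last equation through $s^{-2}w_{yy}$, through $h^2w_y$ in $G_2$ (where it is squared), $G_3$ and $G_4$, and through $h^2d_YB_2\,s^{-1}J\del_yY$. In each case they carry a factor $h^4$. Together with \eqref{eq G4}, this proves \eqref{eq E0}.
\end{proof}

\section{Energy estimate across the resonance}\label{sec energy}

\subsection{A class of linear systems}
Let $D=-i\del_y$, with dual variable $\eta$, and put $\zeta=\eta/s$, $\omega=(1+\zeta^2)^{1/2}$. Fix a smooth even function $\chi(\zeta)$, nondecreasing in $|\zeta|$, equal to $0$ for $|\zeta|\le1/8$ and to $1$ for $|\zeta|\ge1/4$. We consider unknowns $\Psi=(\Psi_0,\dots,\Psi_4)$, each $\Psi_k$ being vector valued. To the components we attach frequencies and weights:
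$$
(\lambda_0,\dots,\lambda_4)=(0,\zeta,-\zeta,\omega,-\omega),\qquad
\nu_0=\nu_1=\nu_2=1,\qquad\nu_3=\nu_4=\nu:=s^{\chi(\zeta)/2}.
$$
We put $\Lambda=\mathrm{diag}(\lambda_k(s,D))$. In the application $\Psi_3,\Psi_4$ are the Klein-Gordon components. The weight $\nu$ leaves them in the normalization \eqref{eq X} at low frequency, and gives them the normalization of the wave components at high frequency.

For a matrix valued function $b(s,y)$ we set $|b|_s=\|b\|_{L^\infty}+s^{-1/2}\|b\|_7$.

\begin{definition}\label{def terms}
Consider operators which send $\Psi_l$ to the $k$-th component. Such an operator is \emph{mild} if it equals $s^{-1}b(s,y)\sigma(s,D)$ with
$$
|b|_s\lesssim\delta_0,\qquad|\sigma|\lesssim\nu_l/\nu_k .
$$
It is \emph{oscillating} if it equals $s^{-1/2}e^{ims}b(s,y)\sigma(s,D)$ with $m\in\mathbb Z$,
$$
|b|_s+s^{1/2}|\del_sb|_s\lesssim\delta_0,\qquad|\sigma|+s^{1/2}|\del_s\sigma|\lesssim\nu_l/\nu_k,
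$$
and if the phase $\Phi:=m+\lambda_l-\lambda_k$ satisfies
\begin{equation}\label{eq phase}
|\Phi|\ge\tfrac1{20}\min\big(1,\big|1-2|\zeta|\big|\big)\quad\text{on the support of }\sigma .
\end{equation}
\end{definition}

Thus the phase is allowed to vanish at $|\zeta|=1/2$.

\begin{proposition}\label{prop energy}
There is an absolute constant $K_1$ with the following property. Let $\Psi\in C([s_0,S];H^1)$ solve
$$
\del_s\Psi=i\Lambda\Psi+R\Psi+T\Psi+f .
$$
Here $R=(R_{kl})$ is a matrix of scalar Fourier multipliers with $|R_{kl}|\le\nu_l/(s\nu_k)$, and $T$ is a finite sum of mild and oscillating terms. If $\delta_0$ is small enough, depending on the number of terms, the dimensions and the constants in Definition \ref{def terms}, then
$$
\|\Psi(S)\|_{L^2}\lesssim S^{K_1}\Big(\|\Psi(s_0)\|_{L^2}+\sup_{s_0\le s\le S}\|f\|_{L^2}\Big).
$$
\end{proposition}

\subsection{The weights}
Define
$$
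\xi=\frac{s-2\min(|\eta|,s)}{s^{1/2}},\qquad \vartheta=\frac1{s^{1/2}\la\xi\ra},\qquad\Omega=\la\xi\ra-\xi .
$$
Since $|\xi|\le s^{1/2}$, we have $s^{-1}\lesssim\vartheta\le s^{-1/2}$ and $s^{-1/2}\lesssim\Omega\lesssim s^{1/2}$. Next, $\del_s\log\Omega=-\del_s\xi/\la\xi\ra$. For $|\eta|<s$ we have $\del_s\xi\ge\frac12s^{-1/2}$. For $|\eta|>s$ we have $\del_s\log\Omega=\vartheta/2$ and $\vartheta\le1/s$. Also $\del_s\log\nu\le1/(2s)$, because $\zeta\chi'(\zeta)\ge0$. Hence
\begin{equation}\label{eq ghost}
\del_s\log(\nu_k\Omega)\le-\frac\vartheta2+\frac2s .
\end{equation}
We shall also use the identity
\begin{equation}\label{eq theta}
(s\vartheta)^{-2}=s^{-1}+\min\big(1,\big|1-2|\zeta|\big|\big)^2 .
\end{equation}

\begin{lemma}\label{lem weight}
Let $\Theta=\nu_k\Omega\vartheta^{j/2}$ with $j\in\{-1,0,1\}$. Then
$$
\|\Theta(D)(bg)\|_{L^2}+s^{1/2}\big\|\Theta(D)[\lambda_k(D),b]g\big\|_{L^2}\lesssim|b|_s\|\Theta(D)g\|_{L^2}.
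$$
\end{lemma}

\begin{proof}
We have $|\del_\eta\log\Theta|\lesssim s^{-1/2}$ and $\sup\Theta/\inf\Theta\lesssim s^2$. Using the first bound when $|\eta-\eta'|\le s^{1/2}$ and the second one otherwise, we get
$$
|\Theta(\eta)/\Theta(\eta')-1|\lesssim s^{-1/2}\la\eta-\eta'\ra^5 .
$$
By Young's inequality on the Fourier side, $\Theta b\Theta^{-1}-b$ has norm $\lesssim s^{-1/2}\|b\|_6$ on $L^2$. Since $|\del_\eta\lambda_k|\le1/s$, the same argument bounds the norm of $\Theta[\lambda_k,b]\Theta^{-1}$ by $Cs^{-1}\|b\|_7$.
\end{proof}

\subsection{Proof of Proposition \ref{prop energy}}
For $j\in\{-1,0,1\}$ let
$$
\|\Psi\|_{(j)}^2=\sum_k\|\nu_k\Omega\vartheta^{j/2}\Psi_k\|_{L^2}^2 ,
$$
and write $\|\cdot\|_{j\to j'}$ for the corresponding operator norms. By Lemma \ref{lem weight},
\begin{equation}\label{eq TR}
\|T\|_{j\to j}\lesssim\delta_0s^{-1/2},\qquad\|R\|_{j\to j}\le5/s .
\end{equation}
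Since $\vartheta\gtrsim1/s$, each mild term has norm $\lesssim\delta_0$ from $(1)$ to $(-1)$.

To each oscillating term we associate the regularized divisor $r=(i\Phi+s^{-1/2})^{-1}$. By \eqref{eq phase} and \eqref{eq theta}, on the support of $\sigma$,
\begin{equation}\label{eq r}
|r|\le20s\vartheta\lesssim s^{1/2},\qquad1-i\Phi r=s^{-1/2}r,\qquad|\del_sr|\lesssim s^{-1/2}|r| .
\end{equation}
For the last bound, note that $s\del_s\lambda_k=-\lambda_k+O(1)$. Thus $|\del_s\Phi|\lesssim s^{-1}(1+|\Phi|)$, and $|\del_sr|\lesssim s^{-1}|r|(1+|r|)$.

Let $B$ be the sum, over the oscillating terms, of the operators $s^{-1/2}e^{ims}b\,(\sigma r)(s,D)$. By Lemma \ref{lem weight} and \eqref{eq r},
\begin{equation}\label{eq B}
\|B\|_{j\to j}\lesssim\delta_0,\qquad\|B\|_{1\to-1}\lesssim\delta_0s^{1/2}.
\end{equation}
So $\Psit=\Psi-B\Psi$ is comparable to $\Psi$ in each of the three norms. It solves
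$$
\del_s\Psit=(i\Lambda+R)\Psit+\mathcal E\Psi+(1-B)f,\qquad
\mathcal E=\big(T-\del_sB+i[\Lambda,B]\big)+RB-B(R+T).
$$

We claim that $\|\mathcal E\|_{1\to-1}\lesssim\delta_0$. For $RB-B(R+T)$ this follows from \eqref{eq TR} and \eqref{eq B}. The mild terms of $T$ were bounded above. An oscillating term contributes to $T-\del_sB+i[\Lambda,B]$ the operator
$$
e^{ims}\Big(s^{-1/2}b\,\sigma(1-i\Phi r)+is^{-1/2}[\lambda_k,b]\,\sigma r-\del_s\big(s^{-1/2}b\,\sigma r\big)\Big).
$$
By \eqref{eq r} and Lemma \ref{lem weight}, this is a sum of terms of the following type: a Fourier multiplier bounded by $C\vartheta\nu_l/\nu_k$, followed by an operator of norm $\lesssim\delta_0$ for the weight $\nu_k\Omega\vartheta^{-1/2}$. The claim follows.

The operator $i\Lambda$ is skew-adjoint and commutes with the weights. So \eqref{eq ghost} and \eqref{eq TR} give
$$
\frac d{ds}\|\Psit\|_{(0)}^2\le-\|\Psit\|_{(1)}^2+\frac{14}s\|\Psit\|_{(0)}^2+C\delta_0\|\Psit\|_{(1)}^2+C\|f\|_{(0)}\|\Psit\|_{(0)} .
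$$
For $\delta_0$ small, the first term on the right absorbs the third one. Gronwall's lemma and the bounds $s^{-1/2}\lesssim\nu_k\Omega\lesssim s$ complete the proof. \qed

\part{The nonlinear problem}

\section{Analysis in the exterior region}\label{sec ext}

\begin{proposition}\label{prop ext}
Let $s_0\ge1$ and $N_1\ge3$ be given. Suppose that \eqref{eq small} holds, with $N_0$ large in terms of $N_1$ and with $\vep$ small. Then the solution exists in $\{0\le t\le|x|+s_0\}$, where it satisfies $|u|+(1+t)^{1/2}|v|\lesssim\vep$. Moreover
\begin{equation}\label{eq init}
\sum_{j<N_1}|\del_y^jX|\lesssim\vep e^{-|y|},\qquad1\le s\le s_0 .
\end{equation}
\end{proposition}

\begin{proof}
By symmetry it suffices to work in the domain of determinacy $\{t\ge0,\ t-x\le s_0\}$. In terms of
$$
\rho=x+t+s_0+1,\qquad r=x-t+s_0+1,
$$
this is the region $\{\rho\ge r\ge1\}$, and $\del_+=2\del_\rho$, $\del_-=-2\del_r$. Let $Z$ range over $\del_t$, $\del_x$ and $L=x\del_t+t\del_x$. From $2L=(t+x)\del_+-(t-x)\del_-$ we get
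\begin{equation}\label{eq Z}
|Zg|\lesssim\rho|\del_+g|+r|\del_-g|,\qquad|\del_+g|\lesssim\frac r\rho\sum_Z|Zg| .
\end{equation}
Each $Z$ commutes with $\Box$, and $Z(\del_+f\,\del_-g)=\del_+Zf\,\del_-g+\del_+f\,\del_-Zg$.

We make the bootstrap assumption that, for $t\le T$ and $|I|\le N_1$,
\begin{equation}\label{eq boot}
\rho^{4/3}|\del_+Z^I\phi|+r^{4/3}|\del_-Z^I\phi|+(\rho r)^{2/3}|Z^Iv|\le C_1\vep .
\end{equation}
Since $F,G=O(v^2+|Q|)$, the expression $Z^I(F,G)$ is a sum of products with bounded coefficients. Each product contains a pair $Z^{I_1}v\,Z^{I_2}v$ or $\del_+Z^{I_1}\phi\otimes\del_-Z^{I_2}\phi$. Its other factors are of the form $Z^{I'}v$, $Z^{I'}Q$, or $Z^{I'}u$ with $|I'|\ge1$. For $\psi=(U,V)$ put
$$
\Dcal[\psi]=\rho^2|\del_+\psi|^2+r^2|\del_-\psi|^2+\rho rV^2 .
$$
If $|I|\le2N_1$, at most one factor carries more than $N_1$ vector fields. Thus \eqref{eq Z} and \eqref{eq boot} give
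\begin{align}
|Z^I(F,G)|&\lesssim C_1\vep(\rho r)^{-1}\sum_{|I'|\le2N_1}\Dcal[Z^{I'}\phi]^{1/2},&&|I|\le2N_1,\label{eq src1}\\
|Z^I(F,G)|&\lesssim(C_1\vep)^2(\rho r)^{-4/3},&&|I|\le N_1.\label{eq src2}
\end{align}

\emph{Energy bound.} With $\varpi=\rho^{-1/3}r^4$ we have the identity
\begin{align*}
\big(\Box\psi+(0,V)\big)\cdot\varpi(\rho\del_++r\del_-)\psi
={}&\tfrac12\del_-\big(\varpi\rho|\del_+\psi|^2+\varpi rV^2\big)+\tfrac12\del_+\big(\varpi r|\del_-\psi|^2+\varpi\rho V^2\big)\\
&+\varpi\Big(\frac{4\rho}r|\del_+\psi|^2+\frac r{3\rho}|\del_-\psi|^2+\frac{13}3V^2\Big).
\end{align*}
The last line is at least $\varpi\Dcal[\psi]/(3\rho r)$, and the fluxes through future null boundaries are nonnegative. Apply this to $\psi=Z^I\phi$ and sum over $|I|\le2N_1$. By \eqref{eq src1}, the last line absorbs the source when $C_1\vep$ is small. For $N_0$ large the initial energy is $O(\vep^2)$. Hence $\int\varpi\rho|Z^Iv|^2dx\lesssim\vep^2$ on each time slice. Sobolev's inequality on the intervals $[x,x+1]$ gives
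$$
|Z^Iv|\lesssim\vep\rho^{-1/3}r^{-2},\qquad|I|\le2N_1-1 .
$$

\emph{Pointwise bounds.} Let $|I|\le N_1$. By the last estimate and \eqref{eq Z},
$$
|\del_-Z^Iv|\lesssim\vep r^{-2},\qquad|\del_+Z^Iv|+|\del_+\del_-Z^Iv|\lesssim\vep\rho^{-4/3}r^{-1}.
$$
The equation $Z^Iv=-\del_+\del_-Z^Iv+Z^IG$ and \eqref{eq src2} then yield, when $C_1^2\vep\le1$,
\begin{equation}\label{eq vext}
|Z^Iv|\lesssim\vep\rho^{-4/3}r^{-1}.
\end{equation}
Integrating $\del_+\del_-Z^Iu=Z^IF$ from the line $\rho=r$ along each family of characteristics gives
$$
\rho^{4/3}|\del_+Z^Iu|+r^{4/3}|\del_-Z^Iu|\lesssim\vep .
$$
The constants do not depend on $C_1$. This improves \eqref{eq boot}, so the solution exists in the whole region. One more integration gives $|u|\lesssim\vep$.

Finally let $|I|<N_1$. By \eqref{eq Z} and \eqref{eq vext}, $|\del_+Z^Iv|\lesssim\vep\rho^{-7/3}$. The structure of $Z^IF$ shows that $g=\sum_{|I|<N_1}|\del_+Z^Iu|$ satisfies
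$$
|\del_rg|\lesssim\vep r^{-4/3}(g+\vep\rho^{-2}),
$$
and $g\lesssim\vep\rho^{-2}$ at $r=\rho$. Hence $g\lesssim\vep\rho^{-2}$. For $1\le s\le s_0$ and $y\ge0$ we have $\rho\sim e^y$, $r\sim1$ and $t-x\sim e^{-y}$. Since $\del_y=L$ commutes with $s\del_s\pm\del_y=(t\pm x)\del_\pm$, the bound \eqref{eq init} follows.
\end{proof}

\section{Estimates in the interior region}\label{sec int}

With $K_1\ge1$ an integer as in Proposition \ref{prop energy}, we fix
$$
K=K_1+2,\qquad M=10K,\qquad N=M+10,\qquad\delta=\frac1{2N}\le\frac1{40}.
$$

\begin{proposition}\label{prop int}
There are $\delta_0>0$ and $s_0\ge1$ with the following property. Consider a solution of \eqref{eq resc} with $X\in C([s_0,S];H^{N+M+1})$ and $|X|\le\delta_0$. If $\vep_1:=\|X(s_0)\|_{N+M}$ is small enough, then
$$
\|X(s)\|_N\lesssim\vep_1s^\delta,\qquad s_0\le s\le S .
$$
\end{proposition}

Put $\Hcal=\sup_{s_0\le s\le S}s^{-\delta}\|X(s)\|_N$. By continuity in $S$, it suffices to prove $\Hcal\lesssim\vep_1$ under the bootstrap assumption $\Hcal\le\delta_0$. We do this in the next two subsections.

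\subsection{Bound at top order}

\begin{lemma}\label{lem top}
If $\delta_0$ is small, then $\|X(s)\|_{N+M}\lesssim s^K(\vep_1+\Hcal)$ for $s_0\le s\le S$.
\end{lemma}

\begin{proof}
It is enough to prove the bound at $s=S$. For $N<j\le N+M$ define
$$
(U^j,P^j_\pm,V^j_\pm)=S^{-\delta(j-N)}\del_y^j\big(u,\ p_\pm,\ w_s\pm i\omega(s,D)w\big).
$$
Let $U,P_\pm,V_\pm$ be the vectors formed by all these components, and let $\Psi=(U,P_+,P_-,V_+,V_-)$. The correspondingly rescaled derivatives of $w$ and $z_\pm$ are obtained from $V_\pm$ by multipliers $\sigma(\zeta)$ with $\sigma$ and $\zeta\sigma'$ bounded. We check that $\Psi$ solves a system as in Proposition \ref{prop energy}.

\emph{Step 1: the linear part and the source.} The linear part of \eqref{eq resc} gives $i\Lambda\Psi+R\Psi$. Here $R$ consists of the term $(P_++P_-)/(2s)$ in the equation for $U$, and of the terms
$$
\Big(\pm i\del_s\omega-\frac1{4s^2}\Big)\frac{V_+-V_-}{2i\omega}
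$$
in the equations for $V_\pm$. It satisfies the required bound.

Let $\Xi=(u,X)$. Since $j<2N$, each term in Fa\`a di Bruno's formula for $\del_y^j(\Fb,\Gb)$ has at most one factor of order greater than $N$. Collecting the terms which have such a factor, we get
$$
\del_y^j(\Fb,\Gb)=\sum_{N<l\le j}\binom jl\,\del_y^{j-l}\big(d_\Xi(\Fb,\Gb)\big)\,\del_y^l\Xi+f^j .
$$
In $f^j$ all factors have order at most $N$, and all but one have order at most $N-1$. By Sobolev's inequality,
$$
\|f^j\|_{L^2}\lesssim(1+\|X\|_N)^{N+M}\|X\|_N\lesssim s\Hcal .
$$
The sum over $l$ defines the operator $T$. Up to constants, its coefficients are $S^{-\delta i}\del_y^i\,d_\Xi(\Fb,\Gb)$ with $0\le i<M$.

\emph{Step 2: size of the coefficients.} Let $b$ be a smooth function of $(s,u,X)$ as in \eqref{eq moser} which vanishes at $X=0$. Then $\|b\|_{L^\infty}\lesssim\delta_0$ and $\|b\|_N\lesssim\delta_0s^\delta$. Since $s\le S$ and $M+6\le N-2$,
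\begin{equation}\label{eq coef}
|S^{-\delta i}\del_y^ib|_s\lesssim\delta_0,\qquad0\le i<M .
\end{equation}
By \eqref{eq Y}, $\del_s(u,Y)$ is $O(\delta_0h)$ in $L^\infty$ and $O(\delta_0hs^\delta)$ in $H^{N-2}$. So if $b$ is a function of $(u,Y)$ alone, \eqref{eq coef} also holds for $s^{1/2}\del_sb$. It also holds for $hw_y$ times any smooth function of $(s,u,X)$. Hence replacing $z_\pm$ by $w_s$ in a coefficient produces a remainder with one more factor $h$.

\emph{Step 3: classification of the terms.} Take smooth cut-offs $\chi_1,\chi_2$ of $\zeta$. The first equals $1$ on $|\zeta|\le1/4$ and is supported in $|\zeta|\le1/3$. The second equals $1$ on $|\zeta|\le1/16$ and is supported in $|\zeta|\le1/8$. Wherever $U$ appears in $T\Psi$, we use $\del_yU=\frac12(P_+-P_-)$ to write
$$
U=\chi_2U+\frac{1-\chi_2}{2iD}(P_+-P_-).
$$
The second multiplier is $O(1/s)$, all coefficients carry a factor $h$, and $\nu\le1/h$. So the second piece produces only mild terms.

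Now consider the six leading terms in the table below. In their coefficients we replace $z_\pm$ by $w_s$, substitute $w=\re(ae^{is})$ and $w_s=\re(iae^{is})$, and expand in harmonics $e^{ims}$ using \eqref{eq F3}. We then insert the indicated cut-off.
$$
\begin{array}{c|c|c|c|l}
\text{term}&\text{coefficient}&m&\text{cut-off}&\text{phase}\\ \hline
P\to P&h\,\del_pF_3&\pm1&1&\Phi\in\{\pm1,\ \pm1\pm2\zeta\}\\
V\to V&h\,\del_{(w,z)}G_2&\pm1&1&|\Phi|\ge1\\
V\to P&h\,\del_{(w,z)}F_3&0,\pm2&\chi_1&|\Phi|\ge1/2\\
P\to V&h^2\del_pG_3&\pm1&1-\chi_2&|\Phi|\ge1/17\\
U\to P&h\,\del_uF_3&\pm1,\pm3&\chi_2&|\Phi|\ge7/8\\
U\to V&h\,\del_uG_2&0,\pm2&\chi_2&|\Phi|\ge1/2
\end{array}
$$
The phase bounds in the third and sixth rows follow from $1\le\omega\le1.06$ for $|\zeta|\le1/3$. In the fourth row $\Phi=\pm1\pm(\omega+|\zeta|)^{\pm1}$ with $\omega+|\zeta|\ge17/16$. Thus \eqref{eq phase} holds in all cases. In the fourth row we include one factor $h\le1/\nu$ in the symbol $\sigma$. In the sixth row $\nu=1$ on the support of $\chi_2$. By Step 2, all these terms are oscillating.

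All the remaining terms are mild:
\begin{itemize}
\item The part cut away in the third row lives where $\nu=1/h$. The part cut away in the fourth row lives where $\nu=1$.
\item Since $G_2$ does not depend on $p_\pm$, the other terms of type $P\to V$ carry a factor $h^3\le h^2/\nu$.
\item The other terms of the remaining types carry a factor $h^2$, and $\nu_l\ge\nu_k$ on the support of their symbols.
\end{itemize}

Proposition \ref{prop energy} now gives $\|\Psi(S)\|_{L^2}\lesssim S^{K_1+1}(\vep_1+\Hcal)$. Undoing the rescaling costs $S^{\delta M}\le S$.
\end{proof}

\subsection{Refined bound at order $N$}
Interpolating between $H^N$ and $H^{N+M}$, we obtain
$$
\|X\|_{N+2}\lesssim s^{\delta+2K/M}(\vep_1+\Hcal)\le s^{1/4}(\vep_1+\Hcal).
$$
By \eqref{eq moser}, the error terms in \eqref{eq asym} obey the same bound in $H^N$. The other nonlinear terms there are $O(\delta_0s^\delta\Hcal)$ in $H^N$. The transport operators preserve Sobolev norms and $d\tau=ds/s$, so
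$$
\|\Yt(s)\|_N\lesssim\vep_1+\delta_0s^\delta\Hcal+s_0^{-1/4}(\vep_1+\Hcal).
$$
Moreover
$$
\|X\|_N\lesssim\|Y\|_N+s^{-1}\|w\|_{N+1}\lesssim\|\Yt\|_N+\delta_0\|X\|_N+s^{-3/4}(\vep_1+\Hcal).
$$
Therefore $\Hcal\lesssim\vep_1+(\delta_0+s_0^{-1/4})\Hcal$. Choosing $\delta_0$ small and $s_0$ large gives $\Hcal\lesssim\vep_1$. This proves Proposition \ref{prop int}. \qed

\subsection{Localization}
From now on $s_0$ is fixed, and constants may depend on it. We apply Proposition \ref{prop ext} with $N_1=N+M+2$, which fixes $N_0$. We regard all functions as functions of $(\tau,y)$, and we put
$$
\ef(\tau,y)=\vep e^{-(\tau+|y|)/5}.
$$

\begin{proposition}\label{prop loc}
Assume \eqref{eq small} with $\vep$ small, and suppose that $|X|\le\delta_0$ for $0\le\tau\le\tau_1$. Then in this region
\begin{equation}\label{eq loc}
\sum_{j\le2}|\del_y^jX|\lesssim\vep e^{2\delta\tau}\min(1,e^{\tau-|y|}),
\end{equation}
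and
\begin{equation}\label{eq err}
h|E_\pm|+h|E_0|+|Y-\Yt|\lesssim\ef,\qquad|X|\lesssim|\Yt|+\vep .
\end{equation}
The constants do not depend on $\tau_1$.
\end{proposition}

\begin{proof}
By \eqref{eq init} and Proposition \ref{prop int}, the left side of \eqref{eq loc} is $O(\vep e^{\delta\tau})$. This proves \eqref{eq loc} when $|y|-\tau\le\delta\tau+2$.

Otherwise suppose that $y_0:=y-\tau>\delta\tau+2$; the case $y<0$ is symmetric. On $s=s_0$, multiply $u-u(s_0,+\infty)$, $u_s$, $w$ and $w_s$ by a cut-off which vanishes to the left of $y_0-2$ and equals $1$ to the right of $y_0-1$. By \eqref{eq init}, the new data have $\vep_1\lesssim\vep e^{-y_0}$. By Proposition \ref{prop int} and continuity, the new solution exists up to time $\tau$ and satisfies there
$$
\|X\|_N\lesssim\vep e^{\delta\tau-y_0}\le\vep\ll\delta_0 .
$$
By finite speed of propagation, it coincides with the original solution near $(\tau,y)$. This proves \eqref{eq loc}. Finally \eqref{eq err} follows from $\min(1,e^{\tau-|y|})\le e^{(\tau-|y|)/5}$ and $2\delta\le1/20$.
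\end{proof}

To prove global existence and \eqref{eq stable}, it therefore suffices to show that $|\Yt|\lesssim\vep$ on every interval $[0,\tau_1]$ on which $|X|\le\delta_0$.

\section{Conclusion of the bootstrap argument under the null condition}\label{sec conclusion}

We prove Theorem \ref{thm null}. Here $\mu\equiv0$.

\subsection{Global existence and decay}
Let
$$
\Qcal=\sup_{\tau\le\tau_1,\ y\in\RR}\Big(e^{|y+\tau|/10}|q_+|+e^{|y-\tau|/10}|q_-|\Big).
$$
By \eqref{eq loc}, $\Qcal$ is finite and continuous in $\tau_1$. Since $|y+\tau|+|y-\tau|=2\max(\tau,|y|)$, \eqref{eq asym} and \eqref{eq err} give
\begin{equation}\label{eq qsrc}
|(\del_\tau\mp\del_y)q_\pm|\lesssim(\Qcal^2+\vep)\,e^{-(|y+\tau|+|y-\tau|)/10}.
\end{equation}
Integration along the characteristics yields $\Qcal\lesssim\vep+\Qcal^2$, and hence $\Qcal\lesssim\vep$. In particular $\int|q_\pm|\,d\tau\lesssim\vep$ for each $y$, and $|u|\lesssim\vep$.

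At each point one of $p_\pm$ is $O(\vep e^{-(\tau+|y|)/10})$. We bound the other one by \eqref{eq loc}, using $\min(1,e^{\tau-|y|})\le e^{(\tau-|y|)/2}$. Then \eqref{eq E0} gives
$$
h|E_0|\lesssim e^{-\tau/2}|A|+\vep e^{-|y|/2-\tau/20}.
$$
Since $\kappa$ is real,
$$
\del_\tau|A|\lesssim\big(|q_+|+|q_-|+e^{-\tau/2}\big)|A|+\vep e^{-|y|/2-\tau/20},
$$
and Gronwall's lemma gives $|A|\lesssim\vep e^{-|y|/2}$. This closes the bootstrap argument, so the solution is global. Moreover
$$
|v|\le s^{-1/2}|a|\lesssim\vep(se^{|y|})^{-1/2}=\vep(t+|x|)^{-1/2}.
$$
Proposition \ref{prop ext} covers the region $s\le s_0$ and the exterior of the cone.

\subsection{Asymptotic behavior}
By \eqref{eq qsrc}, $q_\pm$ converges along its characteristics. Thus
$$
p_\pm=q^\infty_\pm(y\pm\tau)+O(\vep e^{-\tau/5}),\qquad|q_\pm^\infty(\xi)|\lesssim\vep e^{-|\xi|/10}.
$$
We integrate $\del_\tau u=\frac12(p_++p_-)$ from $\tau$ to $\infty$. The limit of $u$ does not depend on $y$, because $\del_yu\to0$ locally uniformly. We obtain
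$$
u=u_\infty-\frac12\int_{y+\tau}^\infty q_+^\infty-\frac12\int_{-\infty}^{y-\tau}q_-^\infty+O(\vep e^{-\tau/5}).
$$
Since $s_0e^{\tau\pm y}=t\pm x$, this is the expansion of $u$. It also shows that $|u-u_\infty|\lesssim\vep e^{-(\tau-|y|)/10}$.

The last equation in \eqref{eq asym} now reads
$$
\del_\tau A=i\kappa(u_\infty)|A|^2A+O(\vep e^{-\tau/10}).
$$
Hence $|A|$ converges to a limit $|A_\infty|$ at the rate $\vep e^{-\tau/10}$. Then $Ae^{-i\kappa(u_\infty)|A_\infty|^2\log s}$ converges at the same rate to a limit $A_\infty$. As $v=s^{-1/2}\re(ae^{is})$ and $a-A=O(\ef)$, the proof of Theorem \ref{thm null} is complete. \qed

\section{Drift and instability}\label{sec drift}

\subsection{The equation on the axis}
Suppose that $c_+=c_-=c/2$ is constant. Put
$$
\ub(\tau)=u(\tau,0),\qquad I=e^{-c\cdot u/2}|A| .
$$
We decrease $\delta_0$ if necessary.

\begin{lemma}\label{lem axis}
Suppose that $|X|\le\ell\le\delta_0$ for $0\le\tau\le\tau_1$. Then the following hold in this region.
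\begin{itemize}
\item[(a)] $I\lesssim\vep e^{-|y|/5}$, and $|I(\tau,y)-I(\tau',y)|\lesssim\vep e^{-\tau/6-|y|/5}$ for $\tau\le\tau'$.
\item[(b)] There is a function $\Kcal$ with $|\Kcal(\tau,y)-\mu(\ub(\tau))|\lesssim e^{C\ell|y|}-1$ such that
\begin{equation}\label{eq axis}
\ub'(\tau)=\frac12e^{2c\cdot\ub(\tau)}\int_{-\tau}^\tau\Kcal(\tau,y)\,I(\tau-|y|,y)^4\,dy+O(\vep e^{-\tau/6}).
\end{equation}
If $n=1$ and $\mu$ is constant, then $\Kcal=\mu\,e^{O(\ell|y|)}$.
\item[(c)] If $c\cdot\ub\le\Lambda_0$ on $[0,\tau_1]$, then $|X|\le C(\Lambda_0)\vep$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|\del_\tau u|,|\del_yu|\le\ell$ and $|u|\lesssim\vep+\ell\tau$. By \eqref{eq asym} and \eqref{eq err},
$$
\del_\tau A=\big(\tfrac12c\cdot\del_\tau u+i\kappa|A|^2\big)A+O(\ef).
$$
So $|\del_\tau I|\lesssim e^{C\delta_0\tau}\ef$, which gives (a).

In the equation for $q_+$, we regard $\Gamma(u)(\cdot,q_-)$ as a matrix of norm $O(\ell)$. For $y\ge0$, the backward characteristic from $(\tau,y)$ stays in $\{y\ge0\}$, and $\ef$ is constant along it. Duhamel's formula gives
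\begin{equation}\label{eq duhamel}
q_+(\tau,y)=\int_y^{y+\tau}\Pi\,\big(\mu(u)|A|^4\big)(\tau+y-y',y')\,dy'+O(\vep e^{-(\tau+y)/6}).
\end{equation}
The propagator $\Pi$ satisfies $|\Pi-1|\le e^{C\ell(y'-y)}-1$, and $\Pi=e^{O(\ell(y'-y))}$ if $n=1$. The symmetric formula holds for $q_-$ when $y\le0$. Take $y=0$ and use
$$
|A|^4=e^{2c\cdot u}I^4,\qquad|u(\tau-|y'|,y')-\ub(\tau)|\le2\ell|y'|,\qquad\ub'=\tfrac12(q_++q_-)+O(\ef).
$$
This gives (b).

For (c), let the constants depend on $\Lambda_0$. We have $c\cdot u\le\Lambda_0+C\delta_0|y|$, so $|A|\lesssim\vep e^{-|y|/6}$ by (a). Then \eqref{eq duhamel} and its symmetric version give $|q_\pm|\lesssim\vep e^{-|y|/6}$ for $\pm y\ge0$. For $y<0$, follow the characteristic of $q_+$ back to $\{y=0\}$ or to $\{\tau=0\}$. Along it, both the matrix $\Gamma(\cdot,q_-)$ and the source are $O(\vep e^{-|y|/6})$. Hence $|q_+|\lesssim\vep$ everywhere. The same holds for $q_-$, and \eqref{eq err} concludes the proof.
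\end{proof}

Now consider the data \eqref{eq family}. Let $v_{\rm lin}$ be the free Klein-Gordon solution with data $(v_0,v_1)$, and let $a_{\rm lin}$ be its amplitude. By stationary phase, $a_{\rm lin}(s,y)\to\Alin(y)$ locally uniformly as $s\to\infty$, where
\begin{equation}\label{eq lin}
|\Alin(y)|=(2\pi)^{-1/2}\big|\la k\ra\hat v_0(k)-i\hat v_1(k)\big|\quad\text{at }k=-\sinh y,\qquad\int_\RR|\Alin|^4dy=\mf .
\end{equation}
On compact sets, $\vep^{-1}\phi$ converges in $C^1$ to the free solution as $\vep\to0$. So $\vep^{-1}I\to|a_{\rm lin}|$ for fixed $(\tau,y)$. Combining this with Lemma \ref{lem axis}(a), we get for each $y$
\begin{equation}\label{eq Ilim}
\vep^{-1}I(\tau,y)\to|\Alin(y)|\quad\text{as }\vep\to0\text{ and }\tau\to\infty,
\end{equation}
where $\tau$ ranges over the interval on which $|X|\le\delta_0$.

\subsection{Proof of Theorem \ref{thm drift}}
If $c=0$, Lemma \ref{lem axis}(c) applies with $\Lambda_0=0$ and closes the bootstrap argument. This proves (i).

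For (ii), let $\Lambda_0=1+\max_{[0,T]}c\cdot\mathsf U$. As long as $c\cdot\ub\le\Lambda_0$, the solution can be continued, and we may take $\ell=C(\Lambda_0)\vep$. The integral in \eqref{eq axis} is then $O(\vep^4)$. By \eqref{eq Ilim} and dominated convergence, it equals $\vep^4(\mf\mu(\ub)+o(1))$ as $\vep\to0$ and $\tau\to\infty$. Therefore $\mathsf U_\vep(T'):=\ub(\vep^{-4}T')$ satisfies
$$
\mathsf U_\vep(T')=\frac\mf2\int_0^{T'}e^{2c\cdot\mathsf U_\vep}\mu(\mathsf U_\vep)\,dT''+o(1),
$$
uniformly on the part of $[0,T]$ under consideration. The vector field is Lipschitz on the half-space $\{c\cdot\mathsf U\le\Lambda_0\}$. So Gronwall's lemma gives $\mathsf U_\vep-\mathsf U\to0$ uniformly. In particular $c\cdot\ub$ does not reach $\Lambda_0$ before $\tau=\vep^{-4}T$. Since $s\le t$, with equality on the axis, (ii) follows. \qed

\subsection{Proof of Theorem \ref{thm sharp} when $\alpha=0$}
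Here \eqref{eq axis} takes the form
\begin{equation}\label{eq scalar}
\ub'=\frac\mu2e^{2c\ub}\mathcal J+O(\vep e^{-\tau/6}),\qquad
\mathcal J(\tau)=\int_{-\tau}^\tau e^{O(\ell|y|)}I(\tau-|y|,y)^4dy\ge0 .
\end{equation}
Since $|\ub|\lesssim\vep+\delta_0\tau$, it follows that
\begin{equation}\label{eq scalar2}
(e^{-2c\ub})'=-c\mu\mathcal J+O(\vep e^{-\tau/7}).
\end{equation}
For the data \eqref{eq family}, Lemma \ref{lem axis}(a) and \eqref{eq Ilim} provide constants $j_0,\tau_0>0$ such that, for small $\vep$,
\begin{equation}\label{eq J}
j_0\vep^4\le\mathcal J(\tau)\lesssim\vep^4,\qquad\tau\ge\tau_0 .
\end{equation}

Let $c\mu\le0$. For any data \eqref{eq small}, \eqref{eq scalar} gives $c\ub\lesssim\vep$. So Lemma \ref{lem axis}(c) proves dispersive stability. If $c=0$, then (i) follows from \eqref{eq scalar} and \eqref{eq J}. If $c\mu<0$, then \eqref{eq scalar2} and \eqref{eq J} give $e^{-2c\ub}\asymp\tau$. Moreover $|A|=e^{c\ub/2}e^{O(\vep|y|)}I$, so $\sup_y|A|\asymp\tau^{-1/4}$ by Lemma \ref{lem axis}(a) and \eqref{eq Ilim}. This proves (ii).

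Let $c\mu>0$. The solution of the ordinary differential equation in Theorem \ref{thm drift} is given by
$$
e^{-2c\mathsf U(T)}=1-T/T_*,\qquad T_*=(c\mu\mf)^{-1}.
$$
Fix $T<T_*$. The proof of that theorem shows that $|X|=O(\vep)$ up to $\tau=\vep^{-4}T$, and that $e^{-2c\ub}=1-T/T_*+o(1)$ at that time. Afterwards, as long as $|X|\le\delta_1\le\delta_0$, we can integrate \eqref{eq scalar2} and use \eqref{eq J}. Since $e^{-2c\ub}$ is positive, we get
$$
T\le\liminf_{\vep\to0}\vep^4\log S_\vep\le\limsup_{\vep\to0}\vep^4\log S_\vep\le T+\frac{1-T/T_*}{c\mu j_0}.
$$
Letting $T\to T_*$ proves (iii). In particular the zero solution is not dispersively stable.

\subsection{Proof of Theorem \ref{thm sharp} when $\alpha\ne0$}\label{subsec alpha}
Suppose that \eqref{eq stable} holds for the data \eqref{eq family} with small $\vep$. We work at a fixed $y$ with $\Alin(y)\ne0$. The equation for $w$ in \eqref{eq resc} is unchanged. Let $\tilde a$ be the last component of $Y-hB_1$; the correction is a quadratic function of $a,\bar a$ alone. As in the proof of Lemma \ref{lem nf}, using $G_3^0=O(|a||X|)$, we get
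$$
|\del_s\tilde a|\lesssim s^{-1}|X||a|+s^{-3/2}\sum_{j\le2}|\del_y^jX|\lesssim\vep s^{-1}|\tilde a|+\vep s^{-7/5}.
$$
Therefore, for $s\ge s_1$,
$$
(s/s_1)^{C\vep}|\tilde a(s)|\ge|\tilde a(s_1)|-C\vep s_1^{-2/5}.
$$
Choose $s_1$ large and then $\vep$ small. By \eqref{eq lin}, the right side is at least $\frac12\vep|\Alin(y)|$. Thus $|a(s)|\gtrsim\vep s^{-C\vep}$.

The equation for $p_+$ now contains the terms of weight $2$:
$$
\del_sp_+=f_1w^2+f_2w_s^2+O(s^{-1/2})=\frac\alpha2|a|^2+\frac{f_1-f_2}2\re(a^2e^{2is})+O(s^{-1/2}).
$$
Integrate over $[s,2s]$. Since $\del_sa=O(s^{-1/2})$, an integration by parts bounds the contribution of the oscillating term by $O(s^{1/2})$. Hence
$$
|p_+(2s)-p_+(s)|\ge c_0\vep^2s^{1-2C\vep}-Cs^{1/2}
$$
for some $c_0>0$. This contradicts the boundedness of $X$. \qed

\subsection{Proof of Theorem \ref{thm blow}}
The system \eqref{eq example} has $\alpha=0$, $\mu=3/8$ and $c=1/2$. Theorem \ref{thm drift} gives $\liminf\vep^4\log t_\vep\ge16/(3\mf)$.

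For the upper bound, put $\tilde v=e^{-u/4}v$ and $\tilde u=1-e^{-u}$. A direct computation turns \eqref{eq example} into
$$
\Box\tilde u=\tilde v^4,\qquad\Box\tilde v+\tilde v=0 .
$$
Since $u_0=u_1=0$, we have $\tilde v=\vep v_{\rm lin}$. Also $\tilde u(t,0)$ is half the integral of $\tilde v^4$ over the backward cone of $(t,0)$. That cone contains the set $\{|y|\le y_0,\ 1\le s\le te^{-y_0}\}$, and the area element is $s\,ds\,dy$. The mean of $\cos^4$ is $3/8$. So for each $y_0$, as $t\to\infty$,
$$
\tilde u(t,0)\ge\frac3{16}\vep^4\Big(\int_{|y|\le y_0}|\Alin|^4dy+o(1)\Big)\log t ,
$$
where the $o(1)$ does not depend on $\vep$. As long as $u$ is finite, $\tilde u<1$. Letting $y_0\to\infty$ gives $\limsup\vep^4\log t_\vep\le16/(3\mf)$. \qed

\appendix

\section{Calculation of the resonant coefficients}\label{sec app}

We compute the mean $\Ncal$ in Lemma \ref{lem nf}. Since $H_1=\del B_1/\del s$, an integration by parts over one period gives
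$$
\Ncal=\la H_2+d_YH_1\,B_1\ra .
$$
Write $w'=w_s$. For fixed $a$, the derivative in $s$ acts on polynomials in $(w,w')$ as $\del_\theta=w'\del_w-w\del_{w'}$. Put $\beta=\beta_++\beta_-$ and $\beta p=\beta_+p_++\beta_-p_-$, and define
\begin{gather*}
P_*=(\beta p)w-b_1w^2w'-\tfrac13(2b_1+b_2)w'^3,\\
\psi=k_1w^2+k_2w'^2,\qquad k_1=\tfrac13(g_1+2g_2),\quad k_2=\tfrac13(2g_1+g_2).
\end{gather*}
Then $\del_\theta P_*=F_3^0$ and $(\del_\theta^2+1)\psi=G_2^0$. Therefore
$$
B_1=\big(P_*,\ P_*,\ (\psi-i\del_\theta\psi)e^{-is}\big).
$$
Varying $a$ by the last component varies $(w,w')$ by $(\psi,\del_\theta\psi)$, where $\del_\theta\psi=2(k_1-k_2)ww'$. We use the means
\begin{gather*}
\la ww'\ra=0,\qquad\la w^4\ra=\la w'^4\ra=\tfrac38|a|^4,\qquad\la w^2w'^2\ra=\tfrac18|a|^4,\\
\la e^{-is}w'\ra=\tfrac i2a,\qquad\la e^{-is}w^3\ra=\tfrac38|a|^2a,\qquad\la e^{-is}ww'^2\ra=\tfrac18|a|^2a .
\end{gather*}

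Each of the first two components of $\Ncal$ equals
$$
\big\la F_4^0+(3b_1w^2+b_2w'^2)\psi+(2b_2ww'+\beta p)\del_\theta\psi+\beta P_*w'\big\ra .
$$
All terms linear in $p_\pm$ are multiples of $ww'$ and have zero mean. What remains is
$$
\Gamma(p_+,p_-)+\frac{|a|^4}8\Big(3d_1+d_2+3d_3+3(3k_1+k_2)b_1+(5k_1-k_2)b_2-\beta(3b_1+b_2)\Big).
$$
Since $3(3k_1+k_2)=5g_1+7g_2$ and $5k_1-k_2=g_1+3g_2$, this is $\Gamma(p_+,p_-)+\mu|a|^4$.

The last component of $\Ncal$ equals
\begin{align*}
&-i\big\la e^{-is}\big(G_3^0+2g_1w\psi+2g_2w'\del_\theta\psi\big)\big\ra\\
&\qquad=\tfrac12(c_+\cdot p_++c_-\cdot p_-)a-\tfrac i8\big(3g_3+g_4+2g_1(3k_1+k_2)+4g_2(k_1-k_2)\big)|a|^2a .
\end{align*}
By \eqref{eq mu}, this is $\frac12(c_+\cdot p_++c_-\cdot p_-)a+i\kappa|a|^2a$.

\end{document}
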